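\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\D}{\mathbb{D}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\SA}{\mathcal{SA}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\mat}[1]{\begin{bmatrix}#1\end{bmatrix}}

\title[Canonical realizations on the polydisk]{Canonical Transfer Function Realizations on the Polydisk}
\author{Claude}
\date{Autonomous unpublished manuscript}
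\keywords{Agler decomposition, transfer function, colligation, polydisk, Schur-Agler class, de Branges-Rovnyak spaces}

\begin{document}

\begin{abstract}
Ball and Bolotnikov asked whether every Schur-Agler function on $\D^d$ has an Agler decomposition whose reproducing kernel spaces carry a coisometric canonical realization. Bickel and Knese proved that it does when $d=2$. We answer the question in every dimension. For scalar functions the answer is always yes. When $d\ge2$ the realization can even be chosen unitary, which is new already on the bidisk. For operator valued functions the answer is no whenever $d\ge3$: we construct a $1\times2$ row function with exactly one Agler decomposition and exactly one canonical realization, and that realization is not coisometric. We also show that on the bidisk not every Agler decomposition gives a coisometric canonical realization, which answers a question of Bickel and Knese.
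\end{abstract}

\maketitle

\section{Introduction}

Throughout, $E$ and $E_*$ are separable Hilbert spaces, and the \emph{Schur class} $\mathcal{S}_d(E,E_*)$ consists of the holomorphic functions on $\D^d$ whose values are contractions from $E$ to $E_*$. A Schur function of one variable is the transfer function of a coisometry that acts on a space built from the function itself, its de Branges-Rovnyak space. We determine when this remains true on the polydisk.

Given a separable Hilbert space $\M=\M_1\oplus\dots\oplus\M_d$, write $P_j$ for the projection onto $\M_j$ and put $\EE_z=z_1P_1+\dots+z_dP_d$.

\begin{defn}
A \emph{transfer function realization} (T.F.R.) of $\Phi$ with \emph{state space} $\M$ is a contraction
\[
U=\mat{A&B\\C&D}:\mat{\M\\E}\to\mat{\M\\E_*}
\quad\text{with}\quad \Phi(z)=D+C(I-\EE_zA)^{-1}\EE_zB.
\]
We also call $U$ a \emph{colligation}. The functions that have a T.F.R. form the \emph{Schur-Agler class} $\SA_d(E,E_*)$.
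\end{defn}

\begin{thm}[Agler \cite{ag90}; see also \cite{bt98}]
A function $\Phi$ belongs to $\SA_d(E,E_*)$ exactly when there are positive holomorphic kernels $K_j:\D^d\times\D^d\to\mathcal{L}(E_*)$ with
\begin{equation}\label{eq:agler}
I-\Phi(z)\Phi(w)^*=\sum_{j=1}^d(1-z_j\bar w_j)K_j(z,w).
\end{equation}
For $d\le2$, the classes $\SA_d(E,E_*)$ and $\mathcal{S}_d(E,E_*)$ coincide.
\end{thm}

We call $K=(K_1,\dots,K_d)$ \emph{Agler kernels} of $\Phi$. They are usually far from unique, and each choice comes with a natural state space.

\begin{rem}\label{rem:cfm}\textbf{Canonical Realizations.}
Let $\HH(K_j)$ be the Hilbert space with reproducing kernel $K_j$, let $\HH_K=\HH(K_1)\oplus\dots\oplus\HH(K_d)$, and set $k_w\nu=(K_j(\cdot,w)\nu)_j\in\HH_K$. By \eqref{eq:agler}, the rule
\[
V:\mat{\EE_w^*k_w\nu\\ \nu}\mapsto\mat{k_w\nu\\ \Phi(w)^*\nu},\qquad w\in\D^d,\ \nu\in E_*,
\]
defines an isometry from a closed subspace $\DD_V\subseteq\HH_K\oplus E_*$ onto a closed subspace $\RR_V\subseteq\HH_K\oplus E$. A contraction $U:\HH_K\oplus E\to\HH_K\oplus E_*$ whose adjoint extends $V$ is a T.F.R. of $\Phi$. Following Ball and Bolotnikov \cite{bb12}, we call it a \emph{canonical functional model (c.f.m.) colligation} associated to $K$. Coisometric and unitary realizations can always be had by enlarging the state space, but the state space is then no longer the space of functions determined by $K$.
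\end{rem}

Ball and Bolotnikov raised the following problem in $d$ variables; see \cite[Section 3.2]{bb12} and the account in \cite[Section 5.2]{bk16}.

\begin{question}\label{q:bb}
Does every $\Phi\in\SA_d(E,E_*)$ have Agler kernels that admit a coisometric c.f.m. colligation?
\end{question}

For $d=1$ the de Branges-Rovnyak model says yes. For $d=2$, Bickel and Knese \cite{bk16} proved that the answer is yes. They used a pair of extremal Agler kernels obtained from the scattering geometry of Ball-Sadosky-Vinnikov \cite{bsv05}, and for this pair the c.f.m. colligation is unique. They left open whether every pair of Agler kernels would do. For inner functions, explicit formulas for their colligation were later found by Bickel-Pascoe-Tully-Doyle \cite{bpt}.

These extremal kernels are special to two variables. To our knowledge, the results available for $d\ge3$ all require additional hypotheses. For instance, a scalar rational inner function in the Schur-Agler class has Agler kernels of finite rank \cite{kn11}, and a dimension count then gives a unitary c.f.m. colligation. Unitary functional models are also constructed in \cite{bksv}, starting from a minimal augmented Agler decomposition.

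The goal of this paper is to settle Question \ref{q:bb} for all $d$. Section \ref{sec:defect} reduces it to a comparison of two defect indices. In Section \ref{sec:unitary} we prove the main positive result. Call $\Phi$ \emph{symmetric} if $E=E_*$ and $\Phi$ equals its transpose with respect to some orthonormal basis.

\begin{theorem*}[\ref{thm:unitary}]
Let $d\ge2$ and $\Phi\in\SA_d(E,E_*)$. Suppose that $\Phi$ is scalar valued, or symmetric, or not an extreme point of $\SA_d(E,E_*)$. Then $\Phi$ has Agler kernels that admit a unitary c.f.m. colligation.
\end{theorem*}

For scalar functions, this extends the existence theorem of \cite{bk16} from the bidisk to every polydisk and replaces coisometric by unitary. We make no uniqueness claim for the unitary colligation.

Section \ref{sec:general} concerns the convex set of all Agler kernels of $\Phi$. Theorem \ref{thm:dimension} shows that Question \ref{q:bb} has a positive answer for $\Phi$ whenever this set is infinite dimensional. Example \ref{ex:bidisk} gives a pair of Agler kernels on the bidisk with no coisometric c.f.m. colligation, which answers the question left open in \cite{bk16}.

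Thus a counterexample to Question \ref{q:bb} cannot be scalar and must be very rigid. We build one in Section \ref{sec:counter}.

\begin{theorem*}[\ref{thm:counter}]
For every $d\ge3$ there is a function $\Phi\in\SA_d(\C^2,\C)$ that has exactly one tuple of Agler kernels and exactly one c.f.m. colligation. This colligation is isometric but not coisometric.
\end{theorem*}

Together with \cite{bk16}, this shows that Question \ref{q:bb} has a positive answer for all operator valued functions if and only if $d\le2$. The appendix, Section \ref{sec:appendix}, proves a lemma on boundary values that is used in the examples.

\section{Defect Spaces of Agler Kernels}\label{sec:defect}

\subsection{Notation and Two Identities}

We write $Z_j$ for the coordinate functions, $H^2$ for the Hardy space, and $\overline{H^2}$ for its complex conjugate. Inequalities between kernels mean that the difference is a positive kernel. We use the following standard facts \cite{aro50}; see the appendix of \cite{bk16} for the passage to operator valued kernels.
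\begin{itemize}
\item $K(z,w)\ge f(z)f(w)^*$ if and only if $f$ is in the unit ball of $\HH(K)$.
\item As sets, $\HH(K+K')=\HH(K)+\HH(K')$, and the kernel $H(z)K(z,w)H(w)^*$ gives the space $H\cdot\HH(K)$.
\item If $0\le K'\le cK$, then $K'(\cdot,w)\nu=XK(\cdot,w)\nu$ for a bounded positive operator $X$ on $\HH(K)$.
\end{itemize}
For a Schur function $S$ of one variable, we put
\[
K_S(\lambda,\lambda')=\frac{I-S(\lambda)S(\lambda')^*}{1-\lambda\overline{\lambda'}}.
\]
If $S$ is isometric a.e.\ on $\T$, then $\HH(K_S)=H^2\ominus SH^2$.

Given a T.F.R. $U$ of $\Phi$, define
\[
F(z)=C(I-\EE_zA)^{-1},\qquad G(z)=(I-A\EE_z)^{-1}B.
\]
Then for $\nu\in E_*$ and $e\in E$,
\begin{align}
U^*\mat{\EE_z^*F(z)^*\nu\\ \nu}&=\mat{F(z)^*\nu\\ \Phi(z)^*\nu},\label{eq:left}\\
U\mat{\EE_zG(z)e\\ e}&=\mat{G(z)e\\ \Phi(z)e}.\label{eq:right}
\end{align}
Conversely, suppose a contraction $U$ satisfies \eqref{eq:left} for some functions $F$ and $\Phi$. The first row forces $F$ to be given by the formula above, and the second row then says that $U$ realizes $\Phi$. The same holds for \eqref{eq:right} and $G$. In particular, a c.f.m. colligation has $F(w)^*=k_w$, that is,
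\begin{equation}\label{eq:eval}
F(z)f=f_1(z)+\dots+f_d(z),\qquad f=(f_1,\dots,f_d)\in\HH_K.
\end{equation}

\subsection{The Defect Spaces}

For Agler kernels $K$ of $\Phi$, define
\begin{align*}
\N_+(K)&=\{f\in\HH_K: Z_1f_1+\dots+Z_df_d=0\},\\
\N_-(K)&=\{(f,e)\in\HH_K\oplus E: f_1+\dots+f_d+\Phi e=0\}.
\end{align*}
The next lemma is the usual description of the extensions of $V$; compare \cite{bt98,bb12,bksv}.

\begin{lem}\label{lem:defect}
The c.f.m. colligations associated to $K$ are given by $U^*=V\oplus Q$, where $Q:\N_+(K)\to\N_-(K)$ is any contraction. A coisometric one exists if and only if $\dim\N_+(K)\le\dim\N_-(K)$, and a unitary one exists if and only if equality holds.
\end{lem}

\begin{proof}
A vector $(f,\nu)$ is orthogonal to $\DD_V$ exactly when $\sum_jZ_jf_j+\nu=0$, and evaluating at the origin gives $\nu=0$. So $\DD_V^\perp=\N_+(K)$. Similarly, $\RR_V^\perp=\N_-(K)$. A contraction that maps $\DD_V$ isometrically onto $\RR_V$ must map $\DD_V^\perp$ into $\RR_V^\perp$, and the lemma follows.
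\end{proof}

\subsection{Row Extreme Functions}

The following notion is modeled on the one used by Jury and Martin \cite{jm18} for the Drury-Arveson space.

\begin{defn}
A function $\Phi\in\SA_d(E,E_*)$ is \emph{row extreme} if $\mat{\Phi&\Psi}$ belongs to the Schur-Agler class only when $\Psi=0$.
\end{defn}

A row extreme function is an extreme point of $\SA_d(E,E_*)$. Indeed, if $\Phi\pm\Psi$ both lie in the class, then the average of their Agler kernels gives Agler kernels of $\mat{\Phi&\Psi}$.

\begin{lem}\label{lem:rowext}
Let $\Phi$ be row extreme and let $U$ be any T.F.R. of $\Phi$. Then $U^*$ is isometric on the closed span of the vectors $(\EE_z^*F(z)^*\nu,\nu)$.
\end{lem}

\begin{proof}
The contraction $\mat{U&(I-UU^*)^{1/2}}$ is a T.F.R. of $\mat{\Phi&\Psi}$, where
$\Psi(z)=\mat{F(z)\EE_z&I}(I-UU^*)^{1/2}$. Hence $\Psi=0$, so $(I-UU^*)^{1/2}$ annihilates these vectors.
\end{proof}

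\begin{lem}\label{lem:morevars}
Let $\Phi\in\SA_k(E,E_*)$ be row extreme, and regard it as a function of $d>k$ variables. Then every tuple of Agler kernels of $\Phi$ on $\D^d$ has the form $(K_1,\dots,K_k,0,\dots,0)$, where $K_1,\dots,K_k$ are Agler kernels of $\Phi$ on $\D^k$.
\end{lem}

\begin{proof}
Let $j>k$ and let $f$ be in the unit ball of $\HH(K_j)$. In \eqref{eq:agler}, set the last $d-k$ coordinates of both $z$ and $w$ equal to a fixed $a=(a_{k+1},\dots,a_d)$. The terms with index greater than $k$ then add up to $\psi(z)\psi(w)^*+L(z,w)$, where $\psi=(1-|a_j|^2)^{1/2}f(\cdot,a)$ and $L\ge0$. Adding $L/(1-z_1\bar w_1)$ to the first kernel shows that $\mat{\Phi&\psi}$ is a Schur-Agler function on $\D^k$. So $f(\cdot,a)=0$ for all $a$, and $K_j=0$.

Now the state space of a c.f.m. colligation has only $k$ nonzero summands. Therefore $K_i(z,w)=F(z)P_iF(w)^*$ depends only on the first $k$ variables.
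\end{proof}

\section{Constructing Unitary Realizations}\label{sec:unitary}

\subsection{Functions That Are Not Row Extreme}

In this case there is room to make both defect spaces infinite dimensional.

\begin{prop}\label{prop:nonext}
If $d\ge2$ and $\Phi\in\SA_d(E,E_*)$ is not row extreme, then $\Phi$ has Agler kernels $K$ with $\dim\N_+(K)=\dim\N_-(K)=\infty$.
\end{prop}

\begin{proof}
Let $K'$ be Agler kernels of $\mat{\Phi&\psi}$, where $\psi$ is a nonzero column. Put $L(z,w)=(2-z_1\bar w_1-z_2\bar w_2)^{-1}$, so that
\[
(1-z_1\bar w_1)L+(1-z_2\bar w_2)L=1.
\]
Set $K_j=K_j'+L(z,w)\psi(z)\psi(w)^*$ for $j=1,2$, and $K_j=K'_j$ otherwise. These are Agler kernels of $\Phi$.

Every monomial in $z_1\bar w_1$ and $z_2\bar w_2$ occurs in $L$ with a positive coefficient. So $r\psi\in\HH(K_1)\cap\HH(K_2)$ for each polynomial $r(z_1,z_2)$. Then
\[
(Z_2r\psi,-Z_1r\psi,0,\dots,0)\in\N_+(K),\qquad (r\psi,-r\psi,0,\dots,0)\in\N_-(K).
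\]
Both spaces are separable, so they have the same infinite dimension.
\end{proof}

\subsection{Symmetric Functions}

For row extreme functions we produce a conjugation that interchanges the two defect spaces. This is the mechanism behind von Neumann's theorem that a real symmetric operator has equal deficiency indices \cite{vn30}. The work lies in showing that the conjugation preserves $\HH_K$.

\begin{thm}\label{thm:unitary}
Let $d\ge2$ and $\Phi\in\SA_d(E,E_*)$. Suppose that $\Phi$ is scalar valued, or symmetric, or not an extreme point of $\SA_d(E,E_*)$. Then $\Phi$ has Agler kernels that admit a unitary c.f.m. colligation.
\end{thm}

\begin{proof}
If $\Phi$ is not row extreme, apply Proposition \ref{prop:nonext} and Lemma \ref{lem:defect}. Scalar functions are symmetric, so we may assume that $\Phi$ is symmetric and row extreme. Then $E=E_*$ carries a conjugation $J$ with $J\Phi(z)J=\Phi(z)^*$.

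Given a state space $\M$, extend $J$ to a conjugation of $\M\oplus E$ that preserves each $\M_j$, and write $T^t=JT^*J$. Let $U$ be a T.F.R. of $\Phi$ on $\M$. Applying $J$ to \eqref{eq:right} shows that
\begin{equation}\label{eq:transpose}
U^t\text{ is a T.F.R. of }\Phi,\text{ with }JG(z)J\text{ in the role of }F(z)^*.
\end{equation}

\medskip\noindent\textbf{Claim 1: We may assume $U=U^t$.}\medskip

On the state space $\M\oplus\M$, with summands $\M_j\oplus\M_j$, consider
\[
\widehat U=\mat{A&0&B/\sqrt2\\ 0&A^t&C^t/\sqrt2\\ C/\sqrt2&B^t/\sqrt2&D}.
\]
Since $D=D^t$, this is a compression of $U\oplus U^t$, so it is a contraction. Its transfer function is the average of those of $U$ and $U^t$, which is $\Phi$. It equals its transpose with respect to the conjugation $(m,m',e)\mapsto(Jm',Jm,Je)$. This proves Claim 1.

\medskip
From now on $U=U^t$. Let $\DD$ and $\RR$ be the closed spans in $\M\oplus E$ of the vectors $(\EE_z^*F(z)^*\nu,\nu)$ and $(F(z)^*\nu,\Phi(z)^*\nu)$, respectively. By \eqref{eq:transpose},
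\[
J\DD=\bigvee_{z,e}\mat{\EE_zG(z)e\\e},\qquad J\RR=\bigvee_{z,e}\mat{G(z)e\\ \Phi(z)e}.
\]
By Lemma \ref{lem:rowext}, $U^*$ maps $\DD$ isometrically onto $\RR$. Hence $UU^*=I$ on $\DD$, and $U\RR=\DD$.

\medskip\noindent\textbf{Claim 2: $J\DD=\RR$.}\medskip

Let $U_0=P_\DD U$. This is a partial isometry with initial space $\RR$, and it agrees with $U$ on $\RR$. As $U_0^*=U^*$ on $\DD$, the operator $U_0$ satisfies \eqref{eq:left}. So it is another T.F.R. of $\Phi$. Let $G_0$ be its function in \eqref{eq:right}.

Apply Lemma \ref{lem:rowext} to $U_0^t$, using \eqref{eq:transpose}. It shows that $U_0$ preserves the norm of every vector $(\EE_zG_0(z)e,e)$, so these vectors lie in $\RR$. There $U$ and $U_0$ agree, so $U$ satisfies \eqref{eq:right} with $G_0$ in place of $G$. This forces $G_0=G$, and therefore $J\DD\subseteq\RR$. By \eqref{eq:right},
\[
J\RR=\overline{UJ\DD}\subseteq U\RR=\DD.
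\]
Applying $J$ gives $\RR\subseteq J\DD$, which proves Claim 2.

\medskip\noindent\textbf{Claim 3: The kernels $K_j(z,w)=F(z)P_jF(w)^*$ are Agler kernels of $\Phi$ with equal defect indices.}\medskip

Since $U^*$ is isometric on $\DD$, taking inner products in \eqref{eq:left} gives \eqref{eq:agler}. Let $\mathcal{O}_j$ be the closed span of the vectors $P_jF(w)^*\nu$, and let $\mathcal{O}=\bigoplus_j\mathcal{O}_j$. The maps $P_jF(w)^*\nu\mapsto K_j(\cdot,w)\nu$ identify $\mathcal{O}$ unitarily with $\HH_K$, and they carry $\DD$ to $\DD_V$ and $\RR$ to $\RR_V$.

Regard $P_j$ as a projection on $\M\oplus E$. Then $\mathcal{O}_j=\overline{P_j\RR}$. Also $\mathcal{O}_j=\overline{P_j\DD}$, because the points with $w_j\ne0$ are dense in $\D^d$. As $J$ commutes with $P_j$, Claim 2 gives $J\mathcal{O}_j=\mathcal{O}_j$. Thus $J$ maps $(\mathcal{O}\oplus E)\ominus\DD$ onto $(\mathcal{O}\oplus E)\ominus\RR$. These spaces are copies of $\N_+(K)$ and $\N_-(K)$, so Lemma \ref{lem:defect} completes the proof.
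\end{proof}

\begin{rem}\textbf{Limits of the Unitary Conclusion.}
The condition $d\ge2$ is needed, since for $d=1$ and $\Phi=0$ we have $\N_+=\{0\}$ and $\dim\N_-=1$. Some condition on $\Phi$ is needed even when $d=2$. Take $\Phi=2^{-1/2}(z_1,z_2)$. By Lemma \ref{lem:boundary}, each $f\in\HH(K_j)$ satisfies $Z_jf=\Phi g$ with $g\in\overline{H^2}$, and comparing degrees shows that $f$ is constant. So $K_1=K_2=\frac12$, which gives $\N_+=\{0\}$ and $\N_-\ne\{0\}$.
\end{rem}

\section{General Agler Kernels}\label{sec:general}

\subsection{The Convex Set of Agler Kernels}

We now show that $\N_-(K)$ limits the ways in which $K$ can be deformed. Let $\mathcal{V}(K)$ be the real vector space of bounded self-adjoint operators $X=X_1\oplus\dots\oplus X_d$ on $\HH_K$ such that
\begin{equation}\label{eq:deform}
\sum_j(1-Z_j\bar w_j)\,X_jK_j(\cdot,w)\nu=0\qquad\text{for all }w\in\D^d,\ \nu\in E_*.
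\end{equation}

\begin{lem}\label{lem:deform}
If $\N_-(K)$ is finite dimensional, then so is $\mathcal{V}(K)$. If $\N_-(K)=\{0\}$, then $\mathcal{V}(K)=\{0\}$.
\end{lem}

\begin{proof}
Let $\N_0=\{f\in\HH_K:\sum_jf_j=0\}$, which embeds in $\N_-(K)$. Expand $k_w\nu=\sum_\alpha\bar w^\alpha k_\alpha\nu$. The vectors $P_jk_\alpha\nu$ span a dense subspace of $\HH_K$. For $X\in\mathcal{V}(K)$, comparing the coefficients of $\bar w^\alpha$ in \eqref{eq:deform} shows:
\begin{equation}\label{eq:lowest}
\text{if }Xk_\beta\nu=0\text{ whenever }|\beta|<|\alpha|,\text{ then }Xk_\alpha\nu\in\N_0.
\end{equation}
Suppose that the range of $X$ meets $\N_0$ only in $0$. Then \eqref{eq:lowest} and induction give $Xk_\alpha\nu=0$ for all $\alpha$ and $\nu$. Since $X$ commutes with each $P_j$, it follows that $X=0$. This proves the second assertion.

Now let $\dim\N_0<\infty$. Choose $\nu_1,\dots,\nu_r$ and $N$ so that no nonzero element of $\N_0$ is orthogonal to all $P_jk_\alpha\nu_i$ with $|\alpha|\le N$. Impose on $X$ the finitely many conditions $Xk_\alpha\nu_i=0$, $|\alpha|\le N$, one at a time and in order of increasing $|\alpha|$. By \eqref{eq:lowest}, each new condition is the vanishing of a linear map into $\N_0$. So together they define a subspace of finite codimension in $\mathcal{V}(K)$.

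If $X$ lies in this subspace, then $XP_jk_\alpha\nu_i=0$ for $|\alpha|\le N$. As $X$ is self-adjoint, its range is orthogonal to these vectors $P_jk_\alpha\nu_i$, and so it meets $\N_0$ only in $0$. Hence $X=0$, and $\mathcal{V}(K)$ is finite dimensional.
\end{proof}

\begin{thm}\label{thm:dimension}
Let $\Phi\in\SA_d(E,E_*)$ and let $\mathcal{A}$ be the convex set of all tuples of Agler kernels of $\Phi$.
\begin{itemize}
\item[$(i)$] If $\mathcal{A}$ is infinite dimensional, then some $K\in\mathcal{A}$ admits a coisometric c.f.m. colligation.
\item[$(ii)$] If $\N_-(K)=\{0\}$ for every $K\in\mathcal{A}$, then $\mathcal{A}$ is a single point.
\end{itemize}
\end{thm}

\begin{proof}
For $(i)$, take affinely independent $K^{(1)},K^{(2)},\ldots\in\mathcal{A}$ and set $K=\sum_n2^{-n}K^{(n)}$. The series converges locally uniformly because $\|K_j^{(n)}(z,z)\|\le(1-|z_j|^2)^{-1}$. So $K\in\mathcal{A}$.

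Since $K^{(n)}_j\le2^nK_j$, there are positive operators $X_j^{(n)}$ on $\HH(K_j)$ with $K_j^{(n)}(\cdot,w)\nu=X_j^{(n)}K_j(\cdot,w)\nu$. The differences $X^{(n)}-X^{(1)}$, $n\ge2$, are linearly independent elements of $\mathcal{V}(K)$. By Lemma \ref{lem:deform}, $\N_-(K)$ is infinite dimensional, and Lemma \ref{lem:defect} applies.

For $(ii)$, suppose $K^{(1)}\neq K^{(2)}$ and let $K$ be their average. As before, $X^{(2)}-X^{(1)}$ is a nonzero element of $\mathcal{V}(K)$, which contradicts Lemma \ref{lem:deform}.
\end{proof}

\subsection{Agler Kernels Without a Coisometric Realization}

Our examples are built from analytic functions whose boundary moduli are step functions. We use two classical facts.
\begin{itemize}
\item[(a)] (Wiener-Masani \cite{wm57}) If a measurable matrix function $R$ on $\T$ satisfies $\epsilon I\le R\le\epsilon^{-1}I$, then $R=\Gamma\Gamma^*$ a.e., where $\Gamma$ and $\Gamma^{-1}$ are bounded and analytic on $\D$.
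\item[(b)] A function in $H^2(\D)$ or $\overline{H^2}(\D)$ that vanishes a.e.\ on an arc vanishes identically.
\end{itemize}
Fact (b) prevents a coisometric row of this kind from having an analytic unitary completion, an obstruction familiar from Darlington synthesis \cite{dh73}.

\begin{ex}\label{ex:bidisk}
Divide $\T$ into $n$ arcs with indicator functions $\chi_k$, and put $\rho_k=(1+\chi_k)/(n+1)$. Choose invertible $b_k\in H^\infty(\D)$ with $|b_k|^2=\rho_k$ on $\T$. The row $\beta=(b_1,\dots,b_n)$ satisfies $\beta\beta^*=1$ on $\T$. The values of $(\rho_1,\dots,\rho_n)$ on the $n$ arcs span $\C^n$. So by (b), if the functions $\eta_k$ all lie in $H^2$ or all lie in $\overline{H^2}$, then
\begin{equation}\label{eq:indep}
\textstyle\sum_k\rho_k\eta_k=0\text{ a.e.}\quad\Longrightarrow\quad\eta_1=\dots=\eta_n=0.
\end{equation}
Writing $b_k=\rho_k/\bar b_k$, we see that $\beta g=0$ with $g\in\overline{H^2}$ forces $g=0$.

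On the bidisk, define
\[
K_1(z,w)=K_\beta(z_1,w_1)+z_2\bar w_2\frac{\beta(z_1)\beta(w_1)^*}{1-z_1\bar w_1},\qquad K_2(z,w)=\beta(z_1)\beta(w_1)^*.
\]
Then $(1-z_1\bar w_1)K_1+(1-z_2\bar w_2)K_2=1$, so these are Agler kernels of the scalar function $\Phi=0$. The space $\HH(K_2)=\{\beta\xi:\xi\in\C^n\}$ has dimension $n$, and $\HH(K_1)=\HH(K_\beta)+Z_2H^2(\D)$, where $H^2(\D)$ is taken in the variable $z_1$. Each $f\in\HH(K_2)$ with $f(0)=0$ gives an element $(-Z_2f/Z_1,f)$ of $\N_+(K)$. Hence $\dim\N_+(K)\ge n-1$.

Next suppose $\beta\xi\in\HH(K_1)$. Since $\beta\xi$ does not depend on $z_2$, it lies in $\HH(K_\beta)$. Lemma \ref{lem:boundary}, applied to $\beta$, gives $Z_1\beta\xi=\beta g$ on $\T$ for some $g\in\overline{H^2}$. Then $\beta(\xi-\bar Z_1g)=0$, so $\xi=\bar Z_1g$, and therefore $\xi=0$. It follows that $\N_-(K)=\{0\}\oplus\C$.

For $n\ge3$, Lemma \ref{lem:defect} shows that \emph{no c.f.m. colligation associated to $(K_1,K_2)$ is coisometric}.
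\end{ex}

\section{A Counterexample on the Tridisk}\label{sec:counter}

\begin{thm}\label{thm:counter}
For every $d\ge3$ there is a function $\Phi\in\SA_d(\C^2,\C)$ that has exactly one tuple of Agler kernels and exactly one c.f.m. colligation. This colligation is isometric but not coisometric.
\end{thm}

We first construct $\Phi$ on $\D^3$, together with Agler kernels for which $\N_+\ne\{0\}$. We then show that $\N_-=\{0\}$ for all Agler kernels of $\Phi$.

\subsection{Construction of the Function}

Write $z=(\lambda,x,y)$. Divide $\T$, up to a countable set, into arcs $I_{n,i}$ with $n\ge1$ and $i\in\{0,1\}$. Define step functions on $\T$ by
\[
\sigma=\tfrac23+\tfrac1{12n},\quad p=\tfrac12+\tfrac i{10},\quad q=1-p,\quad c=\tfrac12\sigma(p-q)\qquad\text{on }I_{n,i},
\]
and put
\begin{gather*}
R_x=\mat{p\sigma&c\\c&q(1-\sigma)},\qquad R_y=\mat{p(1-\sigma)&-c\\-c&q\sigma},\\
W=\sigma\mat{p&0\\0&q}-\frac{\sigma^2}4\mat{1&1\\1&1}.
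\end{gather*}
Observe that $R_x+R_y=\diag(p,q)$. Both $R_x$ and $R_y$ have determinant
\[
pq\sigma(1-\sigma)-c^2\ge\tfrac6{25}\cdot\tfrac3{16}-\big(\tfrac3{40}\big)^2>0.
\]
So the $4\times4$ matrix $R=\diag(R_x,R_y)$ is positive, and bounded above and below. We also need
\[
X=\mat{1&0\\ \frac12&\frac12},\quad Y=\mat{\frac12&\frac12\\0&1},\quad\Theta=\mat{X\\Y},\quad t=(0,1,-1,0)^t,
\]
and the rows
\[
v=(x,y),\qquad \mu=(x^2,xy,xy,y^2),\qquad \Phi_0=\mu\Theta=(x+y)v.
\]
Call $(x,y)\in\T^2$ a \emph{contact point} of $I_{n,i}$ if $\operatorname{Re}(x\bar y)=(1-\sigma)/\sigma$ on that arc. The arcs $I_{n,0}$ and $I_{n,1}$ have the same contact points. The ratio $y/x$ takes two values at these points, and different $n$ give different ratios.

\begin{lem}\label{lem:algebra}
On $\T$ we have $\Theta^*R^{-1}\Theta=W^{-1}$ and $\Theta^*R^{-1}t=0$. On each arc, and at each of its contact points,
\begin{equation}\label{eq:contact}
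\Phi_0WX^*=xvR_x,\qquad\Phi_0WY^*=yvR_y,\qquad\Phi_0W\Phi_0^*=1.
\end{equation}
\end{lem}

\begin{proof}
Let $u_1=(1,0,0,-1)^t$ and $u_2=(1-\sigma,\sigma,\sigma,1-\sigma)^t$. Then $\Theta^*u_1=(1,-1)^t$ and $\Theta^*u_2=(1,1)^t$. Multiplying out,
\begin{align*}
Ru_1&=(p\sigma,\ c,\ c,\ -q\sigma)^t=\Theta W\Theta^*u_1,\\
Ru_2&=\tfrac\sigma2\,(2p-\sigma,\ 1-\sigma,\ 1-\sigma,\ 2q-\sigma)^t=\Theta W\Theta^*u_2.
\end{align*}
So $R^{-1}\Theta W\Theta^*u=u$ for every $u$ in the span of $u_1$ and $u_2$. This span is orthogonal to $t$, and $\Theta^*$ maps it onto $\C^2$. The first two identities follow.

At a contact point, $\mu=xy\big(\sigma^{-1}u_2+i\operatorname{Im}(x\bar y)\,u_1\big)^t$. Hence $\Phi_0W\Theta^*=\mu R$, which gives the first two formulas in \eqref{eq:contact}. Finally, $\Phi_0W\Phi_0^*=\mu R\mu^*=v(R_x+R_y)v^*=p+q=1$.
\end{proof}

In particular, $W$ is positive, and bounded above and below. By fact (a) there are bounded analytic functions $\Gamma,\Gamma_x,\Gamma_y,b_x,b_y$ of $\lambda$, with bounded inverses, such that on $\T$
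\[
\Gamma\Gamma^*=W,\quad\Gamma_x\Gamma_x^*=R_x,\quad\Gamma_y\Gamma_y^*=R_y,\quad|b_x|^2=p,\quad|b_y|^2=q.
\]
We abbreviate $(\Gamma^*)^{-1}$ to $\Gamma^{-*}$. Our function is
\begin{equation}\label{eq:phi}
\Phi(\lambda,x,y)=(x+y)\mat{x&y}\Gamma(\lambda).
\end{equation}

\begin{prop}\label{prop:plus}
The function $\Phi$ lies in $\SA_3(\C^2,\C)$ and has Agler kernels $K$ with $\N_+(K)\ne\{0\}$.
\end{prop}

\begin{proof}
Define three functions of $\lambda$:
\[
S_0=(b_x,b_y),\quad S_1=\diag(b_x,b_y)^{-1}\mat{\Gamma_x&\Gamma_y},\quad S_2=\diag(\Gamma_x,\Gamma_y)^{-1}\Theta\Gamma.
\]
On $\T$ we have $S_0S_0^*=1$ and $S_1S_1^*=I$, and Lemma \ref{lem:algebra} gives $S_2^*S_2=I$. So all three are Schur functions. Put
\begin{align*}
H_1&=S_0\diag(x,y)=(xb_x,\ yb_y),\\
H_2&=H_1S_1\diag(x,x,y,y)=(xv\Gamma_x,\ yv\Gamma_y).
\end{align*}
Then $\Phi=H_2S_2$. Telescoping $1-\Phi(z)\Phi(w)^*$ along this product of five contractive factors gives the Agler kernels
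\begin{align*}
K_1(z,w)&=K_{S_0}+H_1(z)K_{S_1}H_1(w)^*+H_2(z)K_{S_2}H_2(w)^*,\\
K_2(z,w)&=b_x(z_1)\overline{b_x(w_1)}+(v\Gamma_x)(z)\,(v\Gamma_x)(w)^*,\\
K_3(z,w)&=b_y(z_1)\overline{b_y(w_1)}+(v\Gamma_y)(z)\,(v\Gamma_y)(w)^*,
\end{align*}
where each $K_{S_k}$ is evaluated at $(z_1,w_1)$.

Let $T=\diag(\Gamma_x,\Gamma_y)^{-1}t$, and split $T(0)\neq0$ as $(\xi_x,\xi_y)\in\C^2\oplus\C^2$. Then $H_2T=\mu t=0$. By Lemma \ref{lem:algebra}, $S_2^*T=\Gamma^*\Theta^*R^{-1}t=0$ on $\T$. So $h=(T-T(0))/\lambda$ satisfies $S_2^*h=-\bar\lambda S_2^*T(0)$, which is orthogonal to $H^2$. This means that $h\in H^2\ominus S_2H^2=\HH(K_{S_2})$, and hence $H_2h\in\HH(K_1)$. Finally,
\[
\lambda H_2h+xv\Gamma_x\xi_x+yv\Gamma_y\xi_y=H_2T=0.
\]
Thus $(H_2h,\ v\Gamma_x\xi_x,\ v\Gamma_y\xi_y)$ is a nonzero element of $\N_+(K)$.
\end{proof}

\subsection{Rigidity of the Agler Kernels}

\begin{prop}\label{prop:minus}
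Every tuple $K$ of Agler kernels of the function \eqref{eq:phi} satisfies $\N_-(K)=\{0\}$.
\end{prop}

\begin{proof}
For $h\in H^2(\D^3)$, let $h^{(k)}$ be its homogeneous part of degree $k$ in $(x,y)$. For $\C^2$ valued $g\in\overline{H^2}(\D^3)$, let $g^{(k)}$ be its homogeneous part of degree $k$ in $(\bar x,\bar y)$. Parts of negative degree are zero. The coefficients of these polynomials are functions of $\lambda$ in $H^2(\D)$ and $\overline{H^2}(\D)$, respectively.

Write $h\sim g$ if, for every arc $I_{n,i}$, every contact point $(x,y)$ of it, and every integer $k$,
\begin{equation}\label{eq:sim}
h^{(k)}(\zeta,x,y)=\Phi_0(x,y)\,W(\zeta)\,g^{(2-k)}(\zeta,x,y)\quad\text{for a.e. }\zeta\in I_{n,i}.
\end{equation}
This relation is linear. Moreover, $Z_jf\sim g$ implies $f\sim\bar Z_jg$, and $\Phi e\sim\Gamma^{-*}e$ for each $e\in\C^2$. The proof has four claims.

\medskip\noindent\textbf{Claim 1: For each $f\in\HH(K_j)$ there is a $g$ with $Z_jf\sim g$.}\medskip

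Let $U$ be a c.f.m. colligation associated to $K$, and regard $f$ as an element of $\HH_K$. By \eqref{eq:eval}, $F(z)\EE_zf=z_jf(z)$. Put $g=\Gamma^{-*}G^*f$. By Lemma \ref{lem:boundary}, $Z_jf\in H^2(\D^3)$ and $g\in\overline{H^2}(\D^3)$.

Fix a contact point $(x,y)$ of $I_{n,i}$ and restrict to the bidisk of points $(\lambda,sx,sy)$, as in Remark \ref{rem:slice}. By \eqref{eq:contact}, the restriction of $\Phi$ is coisometric a.e.\ on $I_{n,i}\times\T$. So Lemma \ref{lem:boundary} in two variables gives
\[
(Z_jf)(\zeta,sx,sy)=s^2\,\Phi_0(x,y)\,W(\zeta)\,g(\zeta,sx,sy)\quad\text{a.e.\ on }I_{n,i}\times\T.
\]
Comparing Fourier coefficients in $s$ yields \eqref{eq:sim}.

\medskip\noindent\textbf{Claim 2: Let $h\sim g$. Then $h^{(k)}=0$ for $k\ge3$. Also, $g^{(2-k)}=0$ whenever $h^{(k)}=0$.}\medskip

Let $k\ge3$. For each contact point, $h^{(k)}(\cdot,x,y)$ vanishes on an arc, and so identically by fact (b). This happens for infinitely many ratios $y/x$, so $h^{(k)}=0$.

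Now suppose $h^{(k)}=0$. Fix $n$ and a contact point, and let $W_0,W_1$ be the values of $W$ on $I_{n,0},I_{n,1}$. Since $(x+y)^2=2xy/\sigma\ne0$, fact (b) shows that $vW_i\,g^{(2-k)}(\cdot,x,y)$ vanishes identically for $i=0,1$.

The rows $vW_0$ and $vW_1$ are linearly independent. Indeed, their difference is a nonzero multiple of $(x,-y)$, which annihilates $(y,x)^t$, whereas
\[
vW_0\,(y,x)^t=\sigma xy-\tfrac14\sigma^2(x+y)^2=\tfrac12\sigma xy\ne0.
\]
So $g^{(2-k)}(\cdot,x,y)=0$ for infinitely many ratios $y/x$, and $g^{(2-k)}=0$.

\medskip\noindent\textbf{Claim 3: If $xf\sim g$, then there are $a\in\C$ and $\xi\in\C^2$ with}
\begin{equation}\label{eq:xform}
f=ab_x+v\Gamma_x\xi,\qquad g=X^*\Gamma_x^{-*}\xi+a\,\bar b_x^{-1}(\bar xX^*+\bar yY^*)e_1.
\end{equation}
\textbf{If $yf\sim g$, then there are $a'\in\C$ and $\xi'\in\C^2$ with}
\begin{equation}\label{eq:yform}
f=a'b_y+v\Gamma_y\xi',\qquad g=Y^*\Gamma_y^{-*}\xi'+a'\,\bar b_y^{-1}(\bar xX^*+\bar yY^*)e_2.
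\end{equation}

Here $e_1,e_2$ is the standard basis of $\C^2$. Suppose $xf\sim g$. By Claim 2, only the parts of degree $0$ and $1$ of $f$ and $g$ can be nonzero. Since $X$ and $Y$ are invertible, we may write
\[
f^{(1)}=v\varphi,\qquad g^{(0)}=X^*\eta,\qquad g^{(1)}=\bar xX^*\eta'+\bar yY^*\eta'',
\]
with $\C^2$ valued functions $\varphi\in H^2(\D)$ and $\eta,\eta',\eta''\in\overline{H^2}(\D)$. By \eqref{eq:contact}, the cases $k=2$ and $k=1$ of \eqref{eq:sim} read
\[
xv\varphi=xvR_x\eta,\qquad v\,e_1f^{(0)}=v(R_x\eta'+R_y\eta'').
\]
Every arc has two contact points with independent rows $v$. Therefore, a.e.\ on $\T$,
\begin{equation}\label{eq:two}
\varphi=R_x\eta,\qquad e_1f^{(0)}=R_x\eta'+R_y\eta''.
\end{equation}

The first equation says that $\Gamma_x^{-1}\varphi=\Gamma_x^*\eta$. This function lies in both $H^2$ and $\overline{H^2}$, so it is a constant $\xi$.

The second coordinate of the other equation in \eqref{eq:two} is
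\[
c\,(\eta_1'-\eta_1'')+q(1-\sigma)\,\eta_2'+q\sigma\,\eta_2''=0.
\]
The values of $(c,\,q(1-\sigma),\,q\sigma)$ on $I_{1,0}$, $I_{2,0}$ and $I_{1,1}$ span $\C^3$. Indeed, $c=0$ on the first two arcs, $\sigma$ differs between them, and $c\ne0$ on the third. By fact (b), $\eta_1'=\eta_1''$ and $\eta_2'=\eta_2''=0$. The first coordinate now reads $f^{(0)}=p\,\eta_1'$. So $b_x^{-1}f^{(0)}=\bar b_x\eta_1'$ is a constant $a$. This proves \eqref{eq:xform}.

If $yf\sim g$, write $g^{(0)}=Y^*\eta$ instead. Then \eqref{eq:two} becomes $\varphi=R_y\eta$ and $e_2f^{(0)}=R_x\eta'+R_y\eta''$. The first coordinate of the latter is
\[
c\,(\eta_2'-\eta_2'')+p\sigma\,\eta_1'+p(1-\sigma)\,\eta_1''=0.
\]
The same three arcs give $\eta_2'=\eta_2''$ and $\eta_1'=\eta_1''=0$. Then $f^{(0)}=q\,\eta_2'$, and \eqref{eq:yform} follows.

\medskip\noindent\textbf{Claim 4: $\N_-(K)=\{0\}$.}\medskip

Let $f_1+f_2+f_3+\Phi e=0$ with $f_j\in\HH(K_j)$ and $e\in\C^2$. By Claim 1, choose $g_j$ with $Z_jf_j\sim g_j$. Then
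\[
0\sim\bar\lambda g_1+\bar xg_2+\bar yg_3+\Gamma^{-*}e.
\]
By Claim 2, the right side vanishes identically on $\D^3$. Set $\lambda=0$, and insert \eqref{eq:xform} for $g_2$ and \eqref{eq:yform} for $g_3$. The coefficients of $1,\ \bar x,\ \bar y,\ \bar x^2,\ \bar y^2$ are, in order,
\[
\Gamma(0)^{-*}e,\quad X^*\Gamma_x(0)^{-*}\xi,\quad Y^*\Gamma_y(0)^{-*}\xi',\quad \frac{aX^*e_1}{\overline{b_x(0)}},\quad \frac{a'Y^*e_2}{\overline{b_y(0)}}.
\]
Hence $e,\xi,\xi',a,a'$ all vanish. So $f_2=f_3=0$, and then $f_1=0$.
\end{proof}

We can now finish the proof of Theorem \ref{thm:counter}.

\begin{proof}
Let $\Phi$ be given by \eqref{eq:phi}. By Proposition \ref{prop:minus} and Theorem \ref{thm:dimension}$(ii)$, the kernels $K$ of Proposition \ref{prop:plus} are the only Agler kernels of $\Phi$. They satisfy $\N_-(K)=\{0\}$ and $\N_+(K)\neq\{0\}$. By Lemma \ref{lem:defect}, the only c.f.m. colligation is given by $U^*=V\oplus0$. Here $V$ maps onto $\HH_K\oplus\C^2$, so $U$ is an isometry. But $U^*$ annihilates $\N_+(K)$, so $U$ is not a coisometry.

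By Propositions \ref{prop:nonext} and \ref{prop:minus}, $\Phi$ is row extreme. So Lemma \ref{lem:morevars} shows that the same function works on $\D^d$ for each $d>3$.
\end{proof}

\begin{rem}\textbf{Square Matrix Valued Examples.}
For $d\geq3$, Question \ref{q:bb} also has a negative answer for $n\times n$ matrix functions with $n\ge3$. Take the row $\beta$ of length two from Example \ref{ex:bidisk}, and let $\Psi(\lambda)=\beta(\lambda)^t\oplus I_{n-3}$. This function is isometric on $\T$. If $\mat{\Psi&\psi}$ is a Schur function, then $\Psi^*\psi=0$ on $\T$, and \eqref{eq:indep} with $\eta_k=\psi_k/b_k$ gives $\psi=0$. So $\Psi$ is row extreme.

Let $K$ be Agler kernels of the $n\times n$ function $\Phi\oplus\Psi$. Their diagonal blocks are Agler kernels of $\Phi$ and of $\Psi$. By Lemma \ref{lem:morevars} and positivity, each $K_j$ with $j\ge2$ is supported in the upper left corner, where it is determined by Theorem \ref{thm:counter}. Then \eqref{eq:agler} determines $K_1$. So $K$ is the direct sum of the kernels of $\Phi$ and $(K_\Psi,0,\dots,0)$. Since $\HH(K_\Psi)=H^2\ominus\Psi H^2$, the second summand contributes nothing to $\N_-$. Thus $\N_-(K)=\{0\}$ and $\N_+(K)\ne\{0\}$.
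\end{rem}

Our examples do not cover every matrix size. This leaves the following finer problem.

\begin{question}
Let $d\ge3$. Is $\dim E=\dim E_*=1$ the only case of nonzero spaces in which every function in $\SA_d(E,E_*)$ has a coisometric c.f.m. colligation? In particular, what happens for $2\times1$ columns?
\end{question}

\section{Appendix: Boundary Values of Realizations}\label{sec:appendix}

The lemma below is a $d$ variable counterpart of the containment results in \cite[Section 4]{bk16}. The inequality in its proof is a form of the embedding of a state space into the de Branges-Rovnyak model; compare \cite{bsv05}. We give a direct argument, starting with an observation about restrictions.

\begin{rem}\label{rem:slice}\textbf{Restricting a Realization.}
Let $U$ be a T.F.R. of $\Phi$, let $\omega\in\T^d$, and put $\Omega=\EE_\omega$. Then
\[
\mat{\Omega A&\Omega B\\C&D}
\]
is a T.F.R. of $\Phi(\omega z)$, where $\omega z=(\omega_1z_1,\dots,\omega_dz_d)$. Its functions are $F(\omega z)$ and $\Omega G(\omega z)$. Setting several variables equal just merges the corresponding summands of $\M$. In this way we obtain a T.F.R. of each restriction such as $\Phi(\lambda\omega)$ or $\Phi(\lambda,sx,sy)$. The functions $h$ and $g$ of Lemma \ref{lem:boundary} for the new realization and the vector $\Omega m$ are the restrictions of those for $U$ and $m$.
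\end{rem}

\begin{lem}\label{lem:boundary}
Let $E$ and $E_*$ be finite dimensional, let $U$ be a T.F.R. of $\Phi\in\SA_d(E,E_*)$, and let $m\in\M$. Put
\[
h(z)=F(z)\EE_zm,\qquad g(z)=G(z)^*m.
\]
Then $h\in H^2$ and $g\in\overline{H^2}$, and $h=\Phi g$ at almost every point of $\T^d$ where $\Phi\Phi^*=I$.
\end{lem}

\begin{proof}
First let $d=1$. Then $h=\sum_{l\ge0}\lambda^{l+1}CA^lm$ and $g=\sum_{l\ge0}\bar\lambda^lB^*A^{*l}m$. Both have $L^2$ norm at most $\|m\|$, since $A^*A+C^*C\le I$ and $AA^*+BB^*\le I$.

Let $k=\sum k_n\lambda^n$ be an $E_*$ valued trigonometric polynomial. Let $u_n$ be the Fourier coefficients of $\Phi^*k$, and put
\[
x_n=\sum_{l\ge0}A^{*l}C^*k_{n+l},\qquad \delta_n=\|k_n\|^2-\|u_n\|^2.
\]
Then $U^*(x_{n+1},k_n)=(x_n,u_n)$. So $\|x_n\|^2\le\|x_{n+1}\|^2+\delta_n$. As $x_n=0$ for large $n$, we get $\|x_1\|^2\le\sum_{n\ge1}\delta_n$.

Fix $N$, and define $y_{-N}=0$ and $y_{n+1}=Ay_n+Bu_n$. Because $U$ is a contraction, all vectors $a$ and $b$ satisfy
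\[
\|a-Ub\|^2-\|a\|^2\le\|U^*a-b\|^2-\|U^*a\|^2.
\]
Taking $a=(x_{n+1},k_n)$ and $b=(y_n,u_n)$ gives
\[
\|x_{n+1}-y_{n+1}\|^2-\|x_{n+1}\|^2\le\|x_n-y_n\|^2-\|x_n\|^2+\delta_n.
\]
Summing over $-N\le n\le0$, we obtain $\|x_1-y_1\|^2\le\sum_{n\ge-N}\delta_n$.

Now $\langle h,k\rangle=\langle m,x_1\rangle$. Also $y_1=\sum_{l=0}^NA^lBu_{-l}$, so $\langle m,y_1\rangle$ tends to $\langle g,\Phi^*k\rangle$ as $N\to\infty$. Therefore
\[
|\langle h-\Phi g,k\rangle|^2\le\|m\|^2\big(\|k\|^2-\|\Phi^*k\|^2\big).
\]
By continuity this holds for all $k\in L^2$. Choose $k$ equal to $h-\Phi g$ on the set where $\Phi\Phi^*=I$, and zero elsewhere. The right side vanishes, so $k=0$.

For general $d$, apply this case to the slices $\lambda\mapsto\Phi(\lambda\omega)$ with $\omega\in\T^d$, using Remark \ref{rem:slice}. Each slice of $h$ and of $g$ has $L^2$ norm at most $\|m\|$. Integrating in $\omega$ shows that $h\in H^2$ and $g\in\overline{H^2}$. The radial boundary values of $h$, $g$ and $\Phi$ are those of their slices, so the boundary identity follows from Fubini's theorem.
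\end{proof}

\end{document}
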